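\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Graph closures of symplectic flops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Exam}[Thm]{Example}
\def\qit{{\mathbb Q}}
\def\zit{{\mathbb Z}}
\def\cit{{\mathbb C}}
\def\pit{{\mathbb P}}
\def\0{{\mathcal O}}
\def\nil{{\mathfrak u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CH}{CH}
\begin{document}
\maketitle

\begin{abstract}
We prove that the graph closure of a stratified Mukai flop, of any type and
in any locally trivial family, induces isomorphisms of rational $K$-groups
and of rational Chow motives. For each type we find the primes at which
this correspondence is not invertible. The graph closure is also rationally
invertible for the flops of instanton moduli spaces, but not for every
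symplectic flop of relative Picard number one.
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected simple complex group with Weyl group $W$, and
let $\omega$ be a fundamental weight such that $\omega'=-w_0\omega$ differs
from $\omega$. If $Q,Q'$ are the corresponding maximal parabolic subgroups,
the Springer maps of $T^*(G/Q)$ and $T^*(G/Q')$ resolve the same nilpotent
orbit closure. The birational map $T^*(G/Q)\dashrightarrow T^*(G/Q')$ is
called a {\em stratified Mukai flop}. Its type is $A_{n-1,k}$ ($2k<n$),
$D_{2k+1}$, $E_{6,I}$ or $E_{6,II}$. Locally trivial families of these flops
connect any two symplectic resolutions of a nilpotent orbit closure
(\cite{Na2}), and more generally any two Springer maps with the same image
and the same degree (\cite{Fu}).

The closure $\Gamma$ of the graph of a flop $X\dashrightarrow X'$ defines a
map $\Phi:K(X)\to K(X')$, with kernel $\0_\Gamma$. Already for an ordinary
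Mukai flop, $\Phi$ is not an isomorphism (\cite{Na1}). Fu observed that in
this case it becomes one after tensoring with $\qit$, also in equivariant
$K$-theory. He suggested that this should hold for all stratified Mukai
flops, and even for all $K$-equivalences (\cite{Fu}, Example 6.3). The
analogous statement for the rational cohomology of projective manifolds is
part of a conjecture of Wang (\cite{Wan}), proved for ordinary flops in
\cite{LLW}. The isomorphisms known for stratified Mukai flops and for
hyperk\"ahler manifolds come from larger cycles, namely the fiber product or
a limit of graphs of isomorphisms (\cite{Na1}, \cite{CF}, \cite{FW},
\cite{Rie}). They do not tell whether the single component $\Gamma$ is
invertible.

Our first result confirms Fu's suggestion for every stratified Mukai flop.
Join two points of the orbit $W\omega$ when their distance is as large as
possible, and let $A$ be the adjacency matrix of the resulting graph.

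\begin{Thm}\label{main}
The matrix $A$ is invertible. Put $N=|\det A|$.

(i) For the flop $T^*(G/Q)\dashrightarrow T^*(G/Q')$, the map $\Phi$ is
injective and its image has index $N$. On $G$-equivariant $K$-groups it is
an isomorphism after inverting $N$.

(ii) Let $X\to Y\leftarrow X'$ be projective birational morphisms from
smooth quasi-projective varieties. Assume that, analytically locally on $Y$,
the diagram is an open part of the product of this flop with a manifold.
Then $\Gamma$ induces isomorphisms of Chow groups, of cohomology groups and
(if $Y$ is projective) of Chow motives, with coefficients in $\zit[1/N]$.
Moreover $\0_\Gamma$ induces isomorphisms $K_i(X)_\qit\simeq K_i(X')_\qit$
for all $i\geq0$.
\end{Thm}

The proof is based on Proposition \ref{key}, which shows that
$\Gamma^t\circ\Gamma$ has the same minimal polynomial as $A^2$, and on the
computation of the spectrum of $A$. The result is the following.

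\begin{center}
\begin{tabular}{|l|l|l|}
\hline
type & eigenvalues of $A$ & primes dividing $N$\\
\hline
$A_{n-1,k}$ & $(-1)^j\binom{n-k-j}{k-j}$, $0\leq j\leq k$
 & their prime factors\\
\hline
$D_{2k+1}$ & $(-1)^j(2k+1-2j)$, $0\leq j\leq k$ & odd primes $\leq 2k+1$\\
\hline
$E_{6,I}$ & $10,\ -5,\ 1$ & $2,\ 5$\\
\hline
$E_{6,II}$ & $10,\ -8,\ (3\pm\sqrt{73})/2,\ -4,\ 2,\ -1$ & $2,\ 5$\\
\hline
\end{tabular}
\end{center}

We then consider other symplectic flops. We prove that $\Gamma$ is
rationally invertible whenever one prime divides all the local intersection
forms (Theorem \ref{crit}). This applies to the flops of moduli spaces of
framed sheaves on $\pit^2$, in every rank $r\geq3$ and every charge.

Finally we show that some hypothesis is needed. For an explicit symplectic
flop of dimension $10$, the graph closure is not an isomorphism on rational
$K$-groups or on rational homology. The failure on homology also occurs for
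a symplectic flop of relative Picard number one (Theorem \ref{counter}).

These results concern the graph closure only, and they fall short of the
general conjectures that motivate the question. We do not prove that
arbitrary $K$-equivalent varieties have isomorphic rational Chow motives,
nor that arbitrary flops are derived equivalences.
\vspace{0.2cm}

{\em Notations:} We work over $\cit$ and label the fundamental weights
$\omega_i$ as in Bourbaki. All roots have square length $2$. We fix a
maximal torus $T$ in $P=Q\cap Q'$. The nil-radicals of the Lie algebras of
$Q,Q'$ are $\nil,\nil'$, and their sets of roots are $\Psi,\Psi'$. We write
$W_Q,W_{Q'},W_P$ for the Weyl groups of the Levi factors. The letter
$\Lambda$ denotes a subring of $\qit$, and $c^t$ is the transpose of a
correspondence $c$.

\section{Graph closures}

We first recall the calculus of correspondences between semismall maps
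(\cite{CG}, \cite{dCM}). Let $\pi_i:X_i\to Y$ be projective birational
semismall morphisms from smooth quasi-projective varieties of dimension $d$.
Each $X_i\times_YX_j$ has dimension $d$. For an analytic open subset $U$ of
$Y$, put
$$H_{ij}(U)=H^{BM}_{2d}\big(\pi_i^{-1}(U)\times_U\pi_j^{-1}(U),\Lambda\big).$$
This is the group of locally finite combinations of $d$-dimensional
components, so $H_{ij}$ is a sheaf on $Y$. Convolution defines an
associative composition, which commutes with restriction and has the
diagonals $\Delta$ as units. We have
$H_{ij}(Y)=\CH_d(X_i\times_YX_j)\otimes\Lambda$, and here convolution is the
composition of algebraic correspondences (\cite{Ful}, Chapter 19). We say
that a cycle is {\em invertible over $\Lambda$} if it has a two-sided inverse
for this composition.

\begin{Lem}\label{local}
An element of $H_{12}(Y)$ is invertible if it is invertible over each member
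of an analytic open covering of $Y$.
\end{Lem}
\begin{proof}
A two-sided inverse is unique, so the local inverses glue to a global
section of the sheaf $H_{21}$.
\end{proof}

\begin{Lem}\label{conseq}
Assume that the graph closure $\Gamma\subset X_1\times_YX_2$ is invertible
over $\Lambda$. Then it induces isomorphisms of Chow groups, of cohomology
groups and (if $Y$ is projective) of Chow motives, with coefficients in
$\Lambda$. The sheaf $\0_\Gamma$ induces isomorphisms
$K_i(X_1)_\qit\simeq K_i(X_2)_\qit$.
\end{Lem}
\begin{proof}
The first claim holds since the action of correspondences respects
composition. For the second, put $Z_{ij}=X_i\times_YX_j$ and consider
perfect complexes on $X_i\times X_j$ supported on $Z_{ij}$. Let $v$ be the
localized Chern character multiplied by the square root of the Todd class of
$X_i\times X_j$. By the Riemann--Roch theorem (\cite{Ful}, Chapter 18), $v$
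identifies the rational Grothendieck group of these complexes with
$\CH_*(Z_{ij})_\qit$, and it carries convolution to composition.

Composition sends $\CH_a\times\CH_b$ to $\CH_{a+b-d}$, so the cycles of
dimension less than $d$ form a nilpotent ideal. Since $v(\0_\Gamma)$ equals
$\Gamma$ modulo this ideal, the class of $\0_\Gamma$ is invertible for
convolution. Classes of kernels act on all the groups $K_i$, compatibly with
convolution, and the claim follows.
\end{proof}

In the rest of this section, $X=T^*(G/Q)$ and $X'=T^*(G/Q')$. By \cite{Fu}
(Theorem 6.1), the graph closure is the smooth variety
$$\Gamma=G\times^P(\nil\cap\nil')\subset X\times X'.$$
We identify the $T$-fixed points of $X$ and $X'$ with $W\omega$ and
$W\omega'=-W\omega$. The fixed points of $\Gamma$ are then the pairs
$(w\omega,w\omega')$ with $w\in W$.

\begin{Lem}\label{inc}
Let $x,y\in W\omega$. Then $(x,-y)\in\Gamma$ if and only if $A_{xy}=1$.
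\end{Lem}
\begin{proof}
We may assume $x=\omega$. Put $\nu=-y\in W\omega'$. The difference
$\omega'-\nu$ is a sum of simple roots, so
$(\omega,\nu)\leq(\omega,\omega')$, and $A_{xy}=1$ means that equality
holds. We must show that this happens exactly for $\nu\in W_Q\omega'$. One
implication is clear. Suppose that equality holds, and move $\nu$ by $W_Q$
until it is dominant for the Levi factor of $Q$. Only simple roots of this
Levi factor occur in $\omega'-\nu$. Hence
$(\nu,\beta)\geq(\omega',\beta)\geq0$ for the remaining simple root $\beta$.
So $\nu$ is dominant, which gives $\nu=\omega'$.
\end{proof}

The next proposition is a form of the Lagrangian construction of Weyl group
representations (\cite{BM}, \cite{CG}). We prove it by localization.

\begin{Prop}\label{key}
The cycles $\Gamma^t\circ\Gamma$ and $\Gamma\circ\Gamma^t$ have the same
minimal polynomial as $A^2$. In particular, $\Gamma$ is invertible over
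$\Lambda$ if and only if $\det A$ is a unit of $\Lambda$.
\end{Prop}
\begin{proof}
For a fixed point $x$ of $X$ or $X'$, let $e(x)$ be the product of its
tangent weights. It is a product of roots, hence non-zero. Let $c$ be a
cycle of top dimension on one of the fiber products. It is $T$-stable, and
we attach to it the matrix
$$m(c)_{x',x}=\frac{[c]_T|_{(x,x')}}{e(x)},$$
where $[c]_T$ is its equivariant class in the product of the two manifolds.
By the localization formula, $m(c'\circ c)=m(c')\,m(c)$.

We claim that $m$ is injective. The fiber product $X\times_YX$ is the union
of vector bundles $Z_O$ over the $G$-orbits $O$ in $G/Q\times G/Q$, and each
$Z_O$ has dimension $\dim X$. Let $c=\sum c_O\overline{Z_O}$ be non-zero.
Choose $O$ maximal for the closure order with $c_O\neq0$, and a $T$-fixed
point in $O$. Near this point, $c$ is $c_O$ times the smooth variety $Z_O$.
So $[c]_T$ restricts there to $c_O$ times a product of roots, and
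$m(c)\neq0$. The same argument applies to $X'$.

For $x=w\omega$ and $x'=w\omega'$, put
$\epsilon(x)=\prod_{\alpha\in\Psi}w\alpha$ and
$\epsilon(x')=\prod_{\alpha\in\Psi'}w\alpha$. The tangent weights of
$\Gamma$ at $(x,x')$ are the $-w\alpha$ with $\alpha\in\Psi\cup\Psi'$ and
the $w\alpha$ with $\alpha\in\Psi\cap\Psi'$. Their product is
$(-1)^{|\Psi\cup\Psi'|}\epsilon(x)\epsilon(x')$, while
$e(x')=(-1)^{|\Psi'|}\epsilon(x')^2$. Therefore
$$m(\Gamma)_{x',x}=(-1)^{|\Psi\setminus\Psi'|}\,
\frac{\epsilon(x')}{\epsilon(x)}\quad\text{if }(x,x')\in\Gamma,$$
and the other entries vanish. Since $|\Psi|=|\Psi'|$, the formula for
$\Gamma^t$ has the same sign. By Lemma \ref{inc}, the matrices
$m(\Gamma^t\circ\Gamma)$ and $m(\Gamma\circ\Gamma^t)$ are conjugate to $A^2$
by diagonal matrices. This proves the first assertion.

If $\det A$ is a unit of $\Lambda$, both composites are invertible by the
Cayley--Hamilton theorem, hence so is $\Gamma$. Conversely, if $\Gamma$ is
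invertible, then the inverse of $\Gamma^t\circ\Gamma$ lies in a finite
$\Lambda$-algebra. The inverses of the eigenvalues of $A^2$ are then
integral over $\Lambda$, so $\det A$ is a unit.
\end{proof}

\begin{Prop}\label{equiv}
Assume that $N=|\det A|$ is non-zero. Then $\Phi:K^G(X)\to K^G(X')$ is an
isomorphism after inverting $N$, and $\Phi:K(X)\to K(X')$ is injective with
image of index $N$.
\end{Prop}
\begin{proof}
We have $K^G(X)=R(T)^{W_Q}$ and $K^G(X')=R(T)^{W_{Q'}}$. Let $F$ be the
fraction field of $R(T)$, and let $\Tr:F^{W_P}\to F^{W_{Q'}}$ and
$\Tr':F^{W_P}\to F^{W_Q}$ be the traces. Put
$D=\prod_{\alpha\in\Psi}(1-e^{-\alpha})$ and
$D'=\prod_{\alpha\in\Psi'}(1-e^{-\alpha})$. The map $\Gamma\to X'$ is the
inclusion of a sub-bundle in $G\times^P\nil'$, followed by a fibration with
fiber $Q'/P$. The Koszul complex and the fixed point formula give
$$\Phi(a)=\Tr\left(a\,
\frac{\prod_{\alpha\in\Psi'\setminus\Psi}(1-e^{-\alpha})}
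{\prod_{\alpha\in\Psi\setminus\Psi'}(1-e^{\alpha})}\right)
=\pm D'\,\Tr\left(\frac{e^{\sigma}a}{D}\right),$$
where $\sigma=-\sum_{\alpha\in\Psi\setminus\Psi'}\alpha$. As $\sigma$ is a
character of $P$, it is an integral combination of $\omega$ and $\omega'$.
After twisting by line bundles on $X$ and $X'$, the map $\Phi$ thus becomes
$\Phi_0=\pm D'\circ\Tr\circ D^{-1}$. In the same way, the map $\Phi'$ in the
other direction becomes $\Phi_0'=\pm D\circ\Tr'\circ D'^{-1}$.

Now $F^{W_Q}={\rm Hom}_W(\zit[W\omega],F)$, and by Lemma \ref{inc} the
endomorphism $\Tr'\circ\Tr$ of this space is induced by $A^2$. Up to sign,
$\Phi_0'\Phi_0$ is therefore annihilated by the characteristic polynomial of
$A^2$, and so is $\Phi_0\Phi_0'$. This gives the first claim.

By \cite{St}, $K^G(X)$ is a free $R(G)$-module and
$K(X)=K^G(X)\otimes_{R(G)}\zit$. By the normal basis theorem, $F$ is the
regular representation of $W$ over $F^W$. Hence $\Phi_0'\Phi_0$ has
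determinant $\pm N^2$ over $R(G)$, and so also on $K(X)$. The diagram
automorphism of $G$ exchanges $\Phi$ and $\Phi'$, so each of their images
has index $N$.
\end{proof}

\section{Classical types}

In these types $A$ belongs to a Kneser graph or to a folded cube. Their
spectra are well known (see \cite{GR}), and we recall the short computation.

\begin{Prop}\label{classical}
In type $A_{n-1,k}$, the eigenvalues of $A$ are
$(-1)^j\binom{n-k-j}{k-j}$ for $0\leq j\leq k$. In type $D_{2k+1}$, they are
$(-1)^j(2k+1-2j)$ for $0\leq j\leq k$. None of them is zero.
\end{Prop}
\begin{proof}
In type $A_{n-1,k}$, the vertices are the $k$-element subsets $I$ of
$\{1,\dots,n\}$, and adjacent means disjoint. For a subset $J$ with $j\leq k$
elements, let $f_J(I)$ be $1$ if $J\subset I$ and $0$ otherwise. Then
$(Af_J)(I)$ equals $\binom{n-k-j}{k-j}$ if $I\cap J=\emptyset$, and $0$
otherwise. By inclusion and exclusion,
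$$Af_J=\binom{n-k-j}{k-j}\sum_{J'\subset J}(-1)^{|J'|}f_{J'}.$$
The $f_J$ with $|J|\leq j$ span a space of dimension $\binom nj$
(\cite{GR}, Section 9.4). For $j=k$ they span all functions. So $A$ is
triangular, with the stated eigenvalues.

In type $D_n$ with $n=2k+1$, the vertices are the vectors
$(s_1,\dots,s_n)\in\{\pm1\}^n$ with a fixed product. Two of them are
adjacent if they agree in exactly one place. The functions
$\prod_{i\in J}s_i$ with $|J|=j\leq k$ form a basis, and $A$ multiplies such
a function by $(-1)^j(n-2j)$.
\end{proof}

\section{Exceptional cases}

We identify the $27$ weights in $W\omega_1$ with the lines on a cubic
surface. Their inner product is $4/3$, $1/3$ or $-2/3$ according as the two
lines are equal, skew or incident. We need the following classical facts
(\cite{Dol}, Section 9.1).

(a) Each line meets $10$ others, and two incident lines are met by exactly
one further line. A set of $2$, $3$ or $4$ pairwise skew lines has
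respectively $5$, $3$ or $2$ common transversals, and these are pairwise
skew. The group $W$ is transitive on the $216$ pairs of skew lines.

(b) For a root $\alpha$, let $\sigma_\alpha$ be the set of lines $a$ with
$(a,\alpha)=1$. One can write $\sigma_\alpha=\{a_1,\dots,a_6\}$ and
$\sigma_{-\alpha}=\{b_1,\dots,b_6\}$, and call the other lines $c_{ij}$, so
that the incidences are as follows: $a_i$ meets $b_j$ for $i\neq j$; $a_i$
and $b_i$ meet $c_{ij}$; and $c_{ij}$ meets $c_{kl}$ when the indices are
disjoint.

(c) For roots $\alpha\neq\beta$, the set $\sigma_\alpha\cap\sigma_\beta$ has
three elements if $(\alpha,\beta)=1$, and at most one otherwise.

\begin{Prop}\label{exceptional}
In type $E_{6,I}$, the eigenvalues of $A$ are $10,-5,1$, with multiplicities
$1,6,20$, so $N=2\cdot5^7$. In type $E_{6,II}$ the spectrum is
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
eigenvalue & $10$ & $-8$ & $\frac{3+\sqrt{73}}2$ & $\frac{3-\sqrt{73}}2$
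 & $-4$ & $2$ & $-1$\\
\hline
multiplicity & $1$ & $6$ & $20$ & $20$ & $30$ & $79$ & $60$\\
\hline
\end{tabular}
\end{center}
so $N=2^{238}\cdot5$.
\end{Prop}
\begin{proof}
In type $E_{6,I}$, the matrix $A$ is the incidence matrix of the lines. By
(a), all entries of $A^2+4A-5$ equal $5$. Together with $\tr A=0$, this
gives the spectrum.

Consider type $E_{6,II}$. We have $\omega_3=\omega_1+(\omega_1-\alpha_1)$
and $|W\omega_3|=216$. So the vertices are the sums $x=a+b$ of two skew
lines, and we identify $x$ with the pair $\{a,b\}$. Two pairs are adjacent
if each line of one meets both lines of the other. If $c_1,\dots,c_5$ are
the transversals of $x$, its $10$ neighbors are the $c_i+c_j$. The constant
functions have eigenvalue $10$. We now construct three more families of
eigenfunctions, and then finish by a trace computation.

{\em Linear functions.} We have $(x,x)=10/3$, and $a-b$ is a root orthogonal
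to $x$ and to the $c_i$. Hence $c_i=-\frac25x+u_i$, where $u_i$ is
orthogonal to $a$ and $b$, and $(u_i,u_j)=\delta_{ij}-\frac15$. In
particular $\sum u_i=0$ and $\sum_{i<j}(c_i+c_j)=-8x$. The linear functions
of $x$ therefore have eigenvalue $-8$.

{\em Quadratic functions.} Let $q$ be a traceless quadratic form, and put
$q_\pm(x)=q(a\pm b)$. The sum $\sum q(u_i)$ is the trace of $q$ on
$\langle a,b\rangle^\perp$, that is
$$\theta:=\sum q(u_i)=-\tfrac3{10}\,q_+(x)-\tfrac12\,q_-(x).$$
Using $\sum u_i=0$, we get $\sum_{i<j}q(c_i+c_j)=\frac{32}5q(x)+3\theta$ and
$\sum_{i<j}q(c_i-c_j)=5\theta$. Thus
$$Aq_+=\tfrac{11}2\,q_+-\tfrac32\,q_-,\qquad
Aq_-=-\tfrac32\,q_+-\tfrac52\,q_-.$$
This $2\times2$ matrix has characteristic polynomial $t^2-3t-16$, which is
irreducible over $\qit$. The rational traceless forms make up an absolutely
irreducible $W$-module $V$ of dimension $20$ (\cite{GP}). The kernel of the
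non-zero map $(q,q')\mapsto q_++q'_-$ is therefore $U\otimes V$, where
$U\subsetneq\qit^2$ is stable under the matrix. So $U=0$, and each of
$(3\pm\sqrt{73})/2$ has multiplicity at least $20$.

{\em Functions on the roots.} Let $g$ be an odd function on the $72$ roots
that is orthogonal to the linear functions. Such functions form a space of
dimension $30$. Put $g_m(x)=\sum_{(\alpha,x)=m}g(\alpha)$. Then
$g_{-m}=-g_m$ and $2g_2+g_1=0$. By (b), the number $t$ of transversals of
$x$ in $\sigma_\alpha$ is $4$ if $(\alpha,x)=-2$, is $2$ if $(\alpha,x)=-1$,
and is at most $1$ otherwise. Since $\sigma_\alpha$ contains $\binom t2$
neighbors of $x$, we obtain
$$Ag_2=6g_{-2}+g_{-1}=-4g_2.$$
The map $g\mapsto g_2$ is injective, because (c) gives
$$\sum_{x\subset\sigma_\alpha}g_2(x)
=15\,g(\alpha)+3\sum_{(\alpha,\beta)=1}g(\beta)=9\,g(\alpha).$$
So $-4$ has multiplicity at least $30$.

{\em The remaining eigenvalues.} We have $\tr A=0$ and
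$\tr A^2=216\cdot10$. Also $\tr A^3=0$, since a triangle in our graph would
give two lines meeting the same two incident lines. Let $y$ be a neighbor of
$x$. Its neighbors are $x$, six pairs that share one line with $x$, and
three pairs disjoint from $x$. By (a), these have respectively $10$, $3$ and
$1$ neighbors in common with $x$. Hence
$$\tr A^4=216\cdot10\cdot(10+6\cdot3+3)=216\cdot310.$$
Put $p(t)=(t+1)^2(t-2)^2=t^4-2t^3-3t^2+4t+4$. Then
$\tr p(A)=216\cdot284=61344$. The $77$ eigenvalues found so far contribute
$$88^2+6\cdot70^2+20\cdot724+30\cdot18^2=61344$$
to this trace. As $A$ is symmetric and $p\geq0$ on the real line, each of
the other $139$ eigenvalues is $2$ or $-1$. Their multiplicities follow from
$\tr A=0$.
\end{proof}

\section{Birational geometry}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{classical} and \ref{exceptional}, $N\neq0$. Claim (i)
is now Proposition \ref{equiv}. By Proposition \ref{key}, the graph closure
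of the model flop is invertible over $\zit[1/N]$. This property is preserved
when we multiply by a manifold and restrict to an open subset of the base.
The graph closure of $X\dashrightarrow X'$ is therefore invertible locally
on $Y$. Claim (ii) follows from Lemmas \ref{local} and \ref{conseq}.
\end{proof}

\begin{Cor}
Two Springer maps for $G$ with the same image and the same degree are
connected by a chain of flops whose graph closures induce isomorphisms on
all rational $K$-groups and Chow groups.
\end{Cor}
\begin{proof}
By \cite{Fu} (Corollary 5.9), they are connected by analytically locally
trivial families of stratified Mukai flops.
\end{proof}

Our second positive result needs no description of $\Gamma$. Let
$\pi:X\to Y$ be a projective semismall resolution, and stratify $Y$ by
connected smooth strata over which $\pi$ is topologically locally trivial.
A stratum $S$ is {\em relevant} if its codimension is twice the dimension of
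its fibers. Over a general transversal slice to $S$ at $y$, the components
$F_a$ of top dimension of $\pi^{-1}(y)$ are then compact cycles of middle
dimension in a manifold. The matrix $(F_a\cdot F_b)$ is the {\em
intersection form} of $S$. The idea that these forms control correspondences
modulo $p$ comes from the theory of parity sheaves (\cite{JMW}).

\begin{Thm}\label{crit}
Let $X\to Y\leftarrow X'$ be projective semismall resolutions of a
quasi-projective variety. Assume that for both of them a prime $p$ divides
every entry of the intersection form of every relevant stratum other than
the open one. Then $\Gamma$ is invertible over $\zit_{(p)}$, so the
conclusions of Lemma \ref{conseq} hold.
\end{Thm}
\begin{proof}
Let $d=\dim X$ and let $H=\CH_d(X\times_YX)$, a ring which is free of finite
rank over $\zit$. Let $J_s\subset H$ be spanned by the components whose
image in $Y$ has dimension at most $s$. The composite of cycles lying over
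closed subsets $Y_1$ and $Y_2$ lies over $Y_1\cap Y_2$, so the $J_s$ are
two-sided ideals.

Let $s<d$, and take two components whose images have dimension $s$. If the
images differ, the composite lies in $J_{s-1}$. Otherwise the common image
is the closure of a relevant stratum $S$. Near a general point of $S$, each
component is a sum of families $F_a\times F_b$ over a ball in $S$. The
composite of $F_a\times F_b$ and $F_c\times F_e$ is
$(F_b\cdot F_c)\,F_a\times F_e$. Hence $J_s^2\subset J_{s-1}+pJ_s$, and by
induction $J_{d-1}$ is nilpotent in $H/pH$.

Over a dense open subset of $Y$ we have $\Gamma^t\circ\Gamma=\Delta$, so
$\Gamma^t\circ\Gamma\in\Delta+J_{d-1}$. This element is a unit in $H/pH$,
hence in $H\otimes\zit_{(p)}$. The same holds for $\Gamma\circ\Gamma^t$.
\end{proof}

\begin{Exam}\upshape
Let $X$ be the moduli space of framed torsion free sheaves on $\pit^2$ of
rank $r\geq3$ and charge $n$, and let $Y$ be the Uhlenbeck space. Let $X'$
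be the quotient of the same space of ADHM data for the opposite stability
condition. Then $X\dashrightarrow X'$ is a symplectic flop. Transposition of
the data identifies $X'$ with $X$ over an automorphism of $Y$.

The strata of $Y$ are indexed by the partitions $\lambda$ of size at most
$n$, the open stratum by the empty partition. The fiber over the stratum
$\lambda$ is a product of punctual Quot schemes. It is irreducible of
dimension $\sum(r\lambda_i-1)$, and its self-intersection in a slice is
$\pm\prod r\lambda_i$ (\cite{Bar}, \cite{EL}; see \cite{Nak} for framed
sheaves). By Theorem \ref{crit}, $\Gamma$ is invertible over $\zit_{(p)}$
for every prime $p$ dividing $r$. It therefore induces isomorphisms of all
rational $K$-groups, for every $n$.
\end{Exam}

\section{A flop whose graph closure is not invertible}

\begin{Thm}\label{counter}
There is a flop $X\to Y\leftarrow X'$ of ten-dimensional symplectic
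resolutions whose graph closure is not an isomorphism on rational homology
or on rational $K$-groups. There is also a symplectic flop of relative
Picard number one whose graph closure is not an isomorphism on rational
homology.
\end{Thm}
\begin{proof}
Put $V_1=V_3=\cit^2$ and $V_2=\cit^3$, and let
$$M=\Big\{(x_k,y_k)\in\prod_{k=1}^3V_k\times V_k^*\ \Big|\
\langle x_1,y_1\rangle=\langle x_2,y_2\rangle=\langle x_3,y_3\rangle\Big\}.$$
The torus $H=\{\lambda\in(\cit^*)^3\mid\lambda_1\lambda_2\lambda_3=1\}$ acts
by $(x_k,y_k)\mapsto(\lambda_kx_k,\lambda_k^{-1}y_k)$. Let $Y$ be the affine
quotient of $M$. Let $X$ and $X'$ be the GIT quotients for the character
$\lambda_3/\lambda_1$ and for its inverse. A point is semistable for $X$ if
and only if both vectors are non-zero in at least one of the pairs
$$(x_2,x_3),\qquad(y_1,x_3),\qquad(y_1,y_2).$$
For $X'$ one exchanges $x$ and $y$. The action on these loci is free, so $X$
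and $X'$ are smooth toric hyperk\"ahler varieties of dimension $10$
(\cite{HS}). Let $M^\circ$ be the set where $x_k\otimes y_k\neq0$ for at
least two values of $k$. Both maps to $Y$ are isomorphisms over $M^\circ/H$,
and $M\setminus M^\circ$ has codimension $3$. So $X\dashrightarrow X'$ is a
flop.

The invariants are generated by the coordinates of $x_k\otimes y_k$,
$x_1\otimes x_2\otimes x_3$ and $y_1\otimes y_2\otimes y_3$. The fiber of
$X$ over the origin is thus the union of the two Lagrangian submanifolds
$$F_1=\{x_1=y_2=y_3=0\},\qquad F_2=\{x_1=x_2=y_3=0\}.$$
Exchanging $x$ and $y$ gives the components $F_1',F_2'$ in $X'$. Identify
each $V_k$ with its dual, and let $s$ replace $(x_k,y_k)$ by
$(y_{4-k},-x_{4-k})$. This is a symplectic automorphism of the whole
diagram, and $s^4=1$. It exchanges $F_1$ with $F_2$, and $F_1'$ with $F_2'$.
Since $\Gamma_*(F_1+F_2)$ is supported over the origin, there is an integer
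$m$ with
$$\Gamma_*(F_1+F_2)=m\,(F_1'+F_2').$$
We shall prove that $m=0$.

Fix non-zero vectors $u\in V_2^*$ and $v\in V_3^*$, and consider the linear
subspace
$$L=\{x_1=0,\ y_2\in\cit u,\ \langle x_2,u\rangle=0,\
y_3\in\cit v,\ \langle x_3,v\rangle=0\}\subset M.$$
It defines closed irreducible Lagrangian submanifolds $B\subset X$ and
$B'\subset X'$. On $B'$ both $y_2$ and $y_3$ are non-zero. So $B'$ is an
affine space which meets $F_1'$ transversally in one point and misses
$F_2'$. This gives $m=(F_1+F_2)\cdot\Gamma^t_*B'$.

We claim that $\Gamma\cap(X\times B')\subset B\times B'$. A point of
$\Gamma$ is the limit of an arc in the graph over $M^\circ/H$. Lift its two
projections to semistable arcs $(x_k,y_k)$ and $(x_k',y_k')$ in
$M(\cit[[t]])$. Then $x_k'=\lambda_kx_k$ and $y_k=\lambda_ky_k'$ for some
$\lambda\in H(\cit((t)))$. Suppose that the second arc lies in $L$ at $t=0$.
Then $y_2'(0)$ and $y_3'(0)$ are non-zero multiples of $u$ and $v$. Hence
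$\lambda_2,\lambda_3\in\cit[[t]]$, and $y_2(0)\in\cit u$, $y_3(0)\in\cit v$.
Using the equations of $M$ and $H$, we get
$$x_1=\lambda_2\lambda_3x_1',\qquad
\langle x_2,y_2'\rangle=\lambda_3\langle x_1',y_1\rangle,\qquad
\langle x_3,y_3'\rangle=\lambda_2\langle x_1',y_1\rangle.$$
All three vanish at $t=0$, since $x_1'(0)=0$. So the first arc also lies in
$L$ at $t=0$, which proves the claim. Thus $\Gamma^t_*B'$ is a multiple of
$B$. As $L$ meets $M^\circ$, it equals $B$.

The intersections $B\cap F_i$ are clean, because they come from linear
subspaces. If two Lagrangian submanifolds meet cleanly along a compact
connected manifold $Z$, the excess bundle is $T^*Z$, and their intersection
number is $(-1)^{\dim Z}\chi(Z)$. Here $B\cap F_1$ is a $\pit^3$, with
homogeneous coordinates $(y_1,x_2)$. The variety $B\cap F_2$ is a
$\pit^1$-bundle over $\pit(V_1^*)=\pit^1$, with fiber coordinates
$(y_2,x_3)$. Therefore $m=-4+4=0$.

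The class of the effective compact cycle $F_1+F_2$ is non-zero in
$H_{10}(X,\qit)$, so $\Gamma_*$ is not injective. Exchanging $x$ and $y$ and
dualizing, we see that $\Gamma_*:H^{10}(X,\qit)\to H^{10}(X',\qit)$ is not
invertible either. The varieties $X$ and $X'$ are isomorphic. They are paved
by affine spaces, since general positive weights on the coordinates,
preserving $M$, define a contracting $\cit^*$-action with finitely many
fixed points. The Chern character thus identifies their rational $K$-groups
with their cohomology. Under this identification $\Phi$ is triangular, with
the maps $\Gamma_*$ as diagonal blocks. So $\Phi\otimes\qit$ is not an
isomorphism.

For the last assertion, multiply the diagram by $T^*\cit^*$ and divide by
$\zit/4$, whose generator acts by $s$ and by multiplication by $\sqrt{-1}$
on $\cit^*$. The action is free and symplectic, so we obtain a symplectic
flop. By \cite{HS}, $H^2(X,\qit)$ is the rational character group of $H$.
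Its $s$-invariant part is the line spanned by $\lambda_3/\lambda_1$, so the
new flop has relative Picard number one. The class of $F_1+F_2$ is
$s$-invariant. It therefore remains non-zero in the rational homology of the
quotient, where the graph closure annihilates it.
\end{proof}

\begin{thebibliography}{JMW}
\bibitem[Bar]{Bar} V. Baranovsky, {\em Moduli of sheaves on surfaces and
action of the oscillator algebra}, J. Differential Geom. 55 (2000).
\bibitem[BM]{BM} W. Borho, R. MacPherson, {\em Partial resolutions of
nilpotent varieties}, Ast\'erisque 101--102 (1983).
\bibitem[CF]{CF} P.-E. Chaput, B. Fu, {\em On stratified Mukai flops},
arXiv:math/0611470.
\bibitem[CG]{CG} N. Chriss, V. Ginzburg, {\em Representation theory and
complex geometry}, Birkh\"auser, 1997.
\bibitem[dCM]{dCM} M. A. de Cataldo, L. Migliorini, {\em The Chow motive of
semismall resolutions}, Math. Res. Lett. 11 (2004).
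\bibitem[Dol]{Dol} I. Dolgachev, {\em Classical algebraic geometry: a modern
view}, Cambridge University Press, 2012.
\bibitem[EL]{EL} G. Ellingsrud, M. Lehn, {\em Irreducibility of the punctual
quotient scheme of a surface}, Ark. Mat. 37 (1999).
\bibitem[Fu]{Fu} B. Fu, {\em Extremal contractions, stratified Mukai flops
and Springer maps}, Adv. Math. 213 (2007).
\bibitem[FW]{FW} B. Fu, C.-L. Wang, {\em Motivic and quantum invariance
under stratified Mukai flops}, arXiv:0801.3551.
\bibitem[Ful]{Ful} W. Fulton, {\em Intersection theory}, second edition,
Springer, 1998.
\bibitem[GP]{GP} M. Geck, G. Pfeiffer, {\em Characters of finite Coxeter
groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem[GR]{GR} C. Godsil, G. Royle, {\em Algebraic graph theory},
Springer, 2001.
\bibitem[HS]{HS} T. Hausel, B. Sturmfels, {\em Toric hyperk\"ahler
varieties}, Doc. Math. 7 (2002).
\bibitem[JMW]{JMW} D. Juteau, C. Mautner, G. Williamson, {\em Parity
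sheaves}, J. Amer. Math. Soc. 27 (2014).
\bibitem[LLW]{LLW} Y.-P. Lee, H.-W. Lin, C.-L. Wang, {\em Flops, motives,
and invariance of quantum rings}, Ann. of Math. 172 (2010).
\bibitem[Nak]{Nak} H. Nakajima, {\em Lectures on perverse sheaves on
instanton moduli spaces}, IAS/Park City Math. Ser. 24 (2017).
\bibitem[Na1]{Na1} Y. Namikawa, {\em Mukai flops and derived categories II},
arXiv:math/0305086.
\bibitem[Na2]{Na2} Y. Namikawa, {\em Birational geometry of symplectic
resolutions of nilpotent orbits}, Adv. Stud. Pure Math. 45 (2006).
\bibitem[Rie]{Rie} U. Riess, {\em On the Chow ring of birational irreducible
symplectic varieties}, arXiv:1304.4404.
\bibitem[St]{St} R. Steinberg, {\em On a theorem of Pittie}, Topology 14
(1975).
\bibitem[Wan]{Wan} C.-L. Wang, {\em $K$-equivalence in birational geometry},
arXiv:math/0204160.
\end{thebibliography}
\end{document}
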